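\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\sE}{\mathsf E}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\bp}{\mathbf p}
\newcommand{\di}{\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\noindent{\LARGE\bf Optimal conditions for the absence of secular growths in perturbative QFT\par}
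\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\ \
Galanda, Pinamonti and Sangaletti proved that a spatially compact interaction on Minkowski spacetime produces no secular growth if all truncated correlation functions of the initial state are integrable in time. We show that no decay of correlations is needed. Expectation values in a Hadamard state stay bounded at every perturbative order if and only if they stay bounded under the free evolution. We then determine the stationary spacetimes on which this is true. Among those carrying a stationary Hadamard state, they are exactly the ones whose smeared commutator function is integrable in time. On all the others, $\lambda\phi^4$ theory has secular growths at first order. Finally, we remove the compactness of the spatial cutoff on Minkowski spacetime. For a massive field, a state bounded uniformly in space and a cutoff decaying as $|\bx|^{-\sigma}$, there is no growth if $\sigma>5/2$. For $0\le\sigma<5/2$, which includes the adiabatic limit, the term of order $N$ is $O(t^{N(5/2-\sigma)})$, and this exponent is optimal in the class of polynomial interactions.

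\section{Introduction}

A truncated perturbative series can describe a quantum field at late times only if its coefficients remain bounded. This may fail even when the interaction is constant after being switched on. Unbounded coefficients are called \emph{secular growths}. They have been found, for instance, in strong electric fields \cite{AAP} and near horizons \cite{BHKR}.

Results valid at all orders have been obtained in perturbative algebraic quantum field theory (pAQFT). Fredenhagen and Lindner \cite{FL} expressed the interacting dynamics through a cocycle and constructed its equilibrium states. Drago, Faldino and Pinamonti \cite{DFP} proved return to equilibrium for spatially compact interactions, and showed that it fails in the adiabatic limit. Hack and Verch \cite{HV} studied convergence to non-equilibrium steady states. The most general criterion known to us is due to Galanda, Pinamonti and Sangaletti \cite[Theorem 3.4]{GPS}. It excludes secular growths under three hypotheses. The spacetime is Minkowski, the spatial cutoff $h$ of the interaction has compact support, and for every $n$ the truncated functions $\omega^{\mathcal T}(\tau_{t_1}(A_1)\otimes\dots\otimes\tau_{t_n}(A_n))$ of the state are absolutely integrable in $n-1$ of the times, uniformly in the remaining one. The same authors suggest that an adaptation to some stationary spacetimes is possible, and they expect growths in a periodic box.

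The purpose of this paper is to find the sharp form of each of the three hypotheses. Concerning the state, Theorem \ref{th:main} shows that all the conditions with $n\geq2$ can be dropped. The condition with $n=1$ says that $\omega(\tau_t(A))$ is bounded. It is the order zero of the conclusion, so it cannot be weakened. In particular, every stationary Hadamard state is free of secular growths, whether or not it is quasifree or clustering.

Concerning the spacetime, the proof uses only that the commutator function $\Delta$, smeared with two test functions, is integrable in their relative time. Theorem \ref{th:converse} shows that this is also necessary, provided a stationary Hadamard state exists. The condition fails whenever the Cauchy surfaces are compact, which confirms the expectation of \cite{GPS}. It also fails on some flat spacetimes with non-compact Cauchy surfaces. It holds for the massless field outside a Schwarzschild black hole.

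Concerning the cutoff, let $h$ decay as $|\bx|^{-\sigma}$ on Minkowski spacetime, and let the state be bounded uniformly in space. The critical exponent is $\sigma_*=5/2$ for massive fields and $\sigma_*=2$ for massless ones. By Theorem \ref{th:decay} there is no growth above $\sigma_*$, while below it the term of order $N$ is $O(t^{N(\sigma_*-\sigma)})$. By Theorem \ref{th:sharp} no smaller exponent works for all polynomial interactions. Thus the worst exponent in the massive adiabatic limit is $5N/2$, well above the familiar value $N$.

Some questions are left open. For massive fields and $\sigma=5/2$ we prove the bound $O(\log^Nt)$, but we do not know whether logarithms occur. The growths we exhibit occur in coherent states, and better bounds may hold for special states such as equilibrium ones. All estimates are order by order.

The method has its origin in the theory of $C^*$-dynamical systems, where integrable commutators control the Dyson series \cite{Rob} by means of tree expansions \cite{BM,MB}. In pAQFT there is no norm, and the kernels are singular. We replace the norm estimate by normal ordering with respect to the high-frequency part of $\Delta$, instead of the two-point function of the state. Every contraction is then integrable in time, and the state only has to be bounded on the uncontracted fields. To control these we combine an argument of Sanders \cite{San10} with the point splitting used by Fewster for quantum inequalities \cite{Few}. The converse rests on the Lax--Malgrange approximation theorem \cite{Lax,Mal} and on a local Weyl law in the manner of \cite{Hor68}.

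The rest of this section explains the mechanism at first order. Section \ref{se:setting} fixes the framework, and Section \ref{se:main} contains the two theorems on spatially compact interactions. Section \ref{se:appl} gives examples and treats decaying cutoffs. The technical lemmata are proved in the appendix.

\subsection{A toy computation: the mean field at first order}

Switch on the interaction $\lambda h\phi^4$ with a time cutoff $\chi$. In any state $\omega$, the first order correction to the smeared field $\phi(f)$ at time $t$ is
\[
4\int\big(\chi(x^0)-\chi(x^0-t)\big)\,h(\bx)\,\omega(\phi^3(x))\,(\Delta f)(x^0-t,\bx)\,\di x .
\]
This is a linear filter in time, with input $\omega(\phi^3(x))$ and kernel $\Delta f$. A filter maps all bounded inputs to bounded outputs exactly when its kernel is integrable, and correlations of $\omega$ at distant times play no role in this. Two things have to be added to the observation. It must be extended to all orders of the renormalised theory. For the converse, one must also show that the inputs which come from states are general enough.

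\section{Perturbative interacting fields on stationary spacetimes}\label{se:setting}

\subsection{The free algebra and its states}

Let $M=\R\times\Sigma$ be a four-dimensional globally hyperbolic spacetime. We assume that $\Sigma$ is connected, that the slices $\{t\}\times\Sigma$ are spacelike Cauchy surfaces, and that $\partial_0$ is a timelike Killing field. Points are written $x=(x^0,\bx)$, charts are always of this product form, and $\di x$ is the metric volume. We consider a real scalar field with equation $P\phi=0$, where $P=\Box-m^2$ and $m\ge0$. Other fields are treated in Section \ref{se:dirac}. The commutator is
\[
[\phi(f),\phi(g)]=i\Delta(f,g)=i\int f\,\Delta g\,\di x .
\]
We write $\|f\|_r$ for the $C^r$ norm and $\jb k=(1+|k|^2)^{1/2}$. In estimates on test functions, the constants and the order $r$ may depend on a compact set containing the supports.

Let $\Gamma^\pm$ be the closed cones of causal covectors with $\pm k_0\geq0$, zero included. Since $\partial_0$ is timelike, a covector in $\Gamma^\pm$ with $k_0=0$ vanishes. A \emph{reference function} is a distributional bisolution $H$ such that
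\[
H(f,g)-H(g,f)=i\Delta(f,g),\qquad \overline{H(f,g)}=H(\bar g,\bar f),\qquad \WF(H)\subset\Gamma^-\times\Gamma^+ .
\]
Positivity is not required. Two reference functions differ by a smooth function \cite{Rad}. The {\bf algebra} $\A$ consists of the finite sums of normal ordered products $\no{\phi^{\otimes n}}(F)$, where $F\in\mathcal E'(M^n)$ is microcausal:
\[
\WF(F)\cap\big((\Gamma^+)^n\cup(\Gamma^-)^n\big)=\emptyset .
\]
The product is given by Wick's theorem with contractions $H$. Up to a canonical isomorphism $\A$ does not depend on $H$. It contains the smeared Wick polynomials in $\phi$ and its derivatives, called local fields, and their time ordered products \cite{BF,HW}.

As in \cite{GPS}, all states are required to be Hadamard. Thus a {\bf state} is a positive normalised linear functional on $\A$ of the form
\[
\omega\big(\no{\phi^{\otimes n}}(F)\big)=\langle w_n,F\rangle ,
\]
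where the $w_n$ are smooth and solve the field equation. Every state of the linear field with a Hadamard two-point function, quasifree or not, is of this form \cite{HR,San10}.

We shall use the following standard fact \cite[Section 8.2]{Hor90}, \cite{BDH}. Let $\Gamma$ be a closed cone of nonzero covectors. A set $\mathcal U$ of distributions is \emph{bounded in $\mathcal D'_\Gamma$} if it is bounded in $\mathcal D'$ and if, for each $(x,k)\notin\Gamma$ with $k\neq0$, there is a cutoff $g$ with $g(x)\neq0$ such that $\widehat{gU}$ decreases rapidly in a conic neighbourhood of $k$, uniformly in $U\in\mathcal U$. In that case
\begin{equation}\label{eq:pairing}
\sup_{U\in\mathcal U}|\langle U,F\rangle|<\infty\qquad\text{for all }F\in\mathcal E'\text{ with }\WF(F)\cap(-\Gamma)=\emptyset .
\end{equation}

\subsection{Free and interacting dynamics}

The {\bf free dynamics} $\tau_t$ is induced by the translations $f_t(x)=f(x^0-t,\bx)$. If $H$ is translation invariant, $\tau_t$ simply translates the kernels $F$. The interaction is
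\begin{equation}\label{eq:V}
V=\lambda\int\chi(x^0)h(\bx)\cL_I(x)\,\di x .
\end{equation}
Here $\cL_I$ is a Wick polynomial with time independent coefficients, and $h\in C_0^\infty(\Sigma)$ is real. The real smooth function $\chi$ vanishes in the far past and equals $1$ on $[0,\infty)$. With $R_V$ the Bogoliubov map, let
\[
K=-R_V\Big(\lambda\int\dot\chi\,h\,\cL_I\,\di x\Big)\in\lambda\A[[\lambda]] .
\]
Following \cite{FL,GPS}, the {\bf interacting dynamics} is given for $t\geq0$ by the automorphisms
\begin{equation}\label{eq:dyson}
\tau^V_t(A)=\tau_t(A)+\sum_{n\geq1}i^n\int_{0<t_1<\dots<t_n<t}[\tau_{t_1}(K),[\dots,[\tau_{t_n}(K),\tau_t(A)]\dots]]\,\di t_1\cdots\di t_n .
\end{equation}
The derivation of this formula uses only causal factorisation and covariance under time translations, so it applies on $M$. We denote by $\omega^{(N)}(\tau^V_t(A))$ the coefficient of $\lambda^N$ in $\omega(\tau_t^V(A))$. We shall bound each term of \eqref{eq:dyson} separately, so one may equally well order the series by powers of $K$.

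We need one explicit coefficient. Fix a test function $f$ and put
\[
\chi^t(x)=\chi(x^0)-\chi(x^0-t),\qquad B_t(G)=\int\chi^t\,G\,\Delta f_t\,\di x .
\]
For $\cL_I=\phi^p$, the relation $[\phi^p(x),\phi(f)]=ip\,\phi^{p-1}(x)\Delta f(x)$ gives
$\omega^{(1)}(\tau^V_t(\phi(f)))=p\,B_t\big(h\,\omega(\phi^{p-1})\big)$.
Let $\omega_0$ be a stationary state and $u$ a real smooth solution. The {\bf coherent state} $\omega_u$ is the composition of $\omega_0$ with the automorphism $\phi\mapsto\phi+u$. For each $A$, the value $\omega_u(A)$ is a continuous polynomial in $u\in C^\infty(M)$, and $\omega_u\circ\tau_t=\omega_{u_{-t}}$. In particular
\begin{equation}\label{eq:first}
\omega_u^{(1)}\big(\tau^V_t(\phi(f))\big)=p\,B_t(hu^{p-1})+\text{terms of lower degree in }u .
\end{equation}

\section{Secular effects for spatially compact interactions}\label{se:main}

\subsection{Absence of secular growths for bounded states}

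\begin{defn}
A state $\omega$ is {\bf bounded} if $\sup_{t\geq0}|\omega(\tau_t(A))|<\infty$ for every $A\in\A$. The commutator function is {\bf integrable} if $\int_\R|\Delta(f,g_t)|\,\di t<\infty$ for all $f,g\in C_0^\infty(M)$.
\end{defn}

\begin{thm}\label{th:main}
Suppose that $\Delta$ is integrable, as is the case on Minkowski spacetime for every $m\geq0$. For a state $\omega$ the following are equivalent.
\begin{itemize}
\item[i)] $\omega$ is bounded.
\item[ii)] $\sup_{t\geq0}|\omega(\tau_t(A))|<\infty$ whenever $A$ is a quadratic local field or a power $\phi(f)^{2n}$ with $f$ real.
\item[iii)] For every interaction \eqref{eq:V}, every $A\in\A$ and every $N\geq0$ there is a constant $C_N$ such that
\[
|\omega^{(N)}(\tau_t^V(A))|\le C_N\qquad\text{for all }t\geq0 .
\]
\end{itemize}
\end{thm}

With a view to Section \ref{se:decay}, we keep track of spatial translations when they exist. Let $\sE=\{0\}$ in general, and allow also $\sE=\R^3$ on Minkowski spacetime. For $\xi=(t,\ba)\in\R\times\sE$ write $f_\xi(x)=f(x-\xi)$, and let $\tau_\xi$ be the corresponding automorphism. The estimates below assume that, for some $\gamma\geq0$,
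\begin{equation}\label{eq:L1}
\int_\R|\Delta(f,g_{t,\ba})|\,\di t\le C\jb\ba^{-\gamma}\|f\|_r\|g\|_r,\qquad\ba\in\sE .
\end{equation}
For $\sE=\{0\}$ this is equivalent to integrability, by the Banach--Steinhaus theorem. On Minkowski spacetime it holds with $\sE=\R^3$ and
\begin{equation}\label{eq:gamma}
\gamma=\tfrac12\quad\text{if }m>0,\qquad\gamma=1\quad\text{if }m=0 .
\end{equation}
Indeed, for $m>0$ the solution $\Delta g$ is bounded by $C\jb{x^0}^{-3/2}\|g\|_r$ \cite[Section 7.2]{Hor97} and vanishes for $|x^0|<|\bx|-C$. For $m=0$ it is bounded by $C\jb{x^0}^{-1}\|g\|_r$ and vanishes for $\big||x^0|-|\bx|\big|>C$.

The first lemma provides a reference function which is integrable in time, with uniform control of its singularities. For $g$ supported in a chart, put $e^g_k(x)=g(x)e^{-ik\cdot x}$.

\begin{lem}\label{le:H}
Assume \eqref{eq:L1}. There is a reference function $H$, invariant under $\R\times\sE$, such that
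\[
\cN(f,g)=\sup_{s\in\R,\ \ba\in\sE}\jb\ba^{\gamma}\sum_{j\in\Z}|H(f,g_{s+j,\ba})|
\]
satisfies the following bounds for some $r$ and all $l$.
\begin{itemize}
\item[a)] $\cN(f,g)\le C\|f\|_r\|g\|_r$.
\item[b)] $\cN(f,e^g_k)+\cN(e^g_{-k},f)\le C_l\|f\|_r\jb k^{-l}$ for $k$ in any closed cone which meets $\Gamma^+_x$ only at $0$ for all $x\in\supp g$.
\item[c)] $\cN(e_k^g,e_{k'}^{g'})\le C_l\jb k^r\jb{k'}^r\jb{k_0+k_0'}^{-l}$.
\end{itemize}
\end{lem}

In the rest of this subsection normal ordering refers to this $H$. The second lemma turns bounds at a single time into bounds at independent times.

\begin{lem}\label{le:state}
Assume \eqref{eq:L1}. Suppose that $\omega(\tau_\xi(A))$ is a bounded function of $\xi\in[0,\infty)\times\sE$ for each $A$ listed in Theorem \ref{th:main} ii). Then, for every $n$, the functions
\[
w_n(x_1+\xi_1,\dots,x_n+\xi_n),\qquad\xi_1,\dots,\xi_n\in[0,\infty)\times\sE ,
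\]
form a bounded subset of $C^\infty(M^n)$.
\end{lem}

Both lemmata are proved in Appendix \ref{app:main}. Together they give the basic estimate.

\begin{prop}\label{pr:tree}
Under the hypotheses of Lemma \ref{le:state}, let $A_0,\dots,A_n\in\A$ and write $\xi_i=(t_i,\ba_i)$. There is a constant $C$ such that, for all $t_0\geq0$ and $\ba_0,\dots,\ba_n\in\sE$,
\begin{equation}\label{eq:tree}
\int_{[0,\infty)^n}\big|\omega\big([\tau_{\xi_1}(A_1),[\dots,[\tau_{\xi_n}(A_n),\tau_{\xi_0}(A_0)]\dots]]\big)\big|\,\di t_1\cdots\di t_n
\le C\sum_{\mathfrak t}\prod_{\{i,j\}\in\mathfrak t}\jb{\ba_i-\ba_j}^{-\gamma}.
\end{equation}
The sum runs over the trees with vertex set $\{0,\dots,n\}$.
\end{prop}

\begin{proof}
We may assume that each $A_i$ has a single symmetric kernel $F_i$. We call its arguments the legs of the vertex $i$. In the Wick expansion of a commutator, the terms with no contraction between the two entries cancel. By induction, the nested commutator is therefore a finite linear combination of terms labelled by an ordering of the vertices from left to right and by a \emph{connected} graph. Each line joins two legs and carries $H$, whose first argument belongs to the vertex further to the left.

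Fix such a term, with $d$ uncontracted legs. Its expectation value is $\langle U_{\boldsymbol\xi},F\rangle$, where $F=F_0\otimes\dots\otimes F_n$. The distribution $U_{\boldsymbol\xi}$ is the tensor product of $w_d$ and of one copy of $H$ for each line, with the legs of the vertex $i$ translated by $\xi_i$.

Choose a spanning tree $\mathfrak t$ of the graph. Let $\mathcal U$ be the set of all finite sums
\[
U=\prod_{\{i,j\}\in\mathfrak t}\jb{\ba_i-\ba_j}^{\gamma}\sum_{(t_1,\dots,t_n)\in\mathbf s+\mathbb N_0^n}c(t_1,\dots,t_n)\,U_{\boldsymbol\xi},
\]
where $|c|\le1$, $\mathbf s\in[0,1]^n$, $t_0\geq0$ and $\ba_i\in\sE$. It suffices to show that $\langle U,F\rangle$ is bounded on $\mathcal U$. Indeed, \eqref{eq:tree} then follows by choosing the phases $c$ and integrating over $\mathbf s$.

Evaluate $U$ on a tensor product of test functions. Denote by $f_e,g_e$ the factors at the ends of the line $e$, and by $\psi_1,\dots,\psi_d$ the others. Bound $w_d$ and the lines outside $\mathfrak t$ by their suprema. Then sum over the times, starting from the leaves of $\mathfrak t$ and moving towards the vertex $0$. This gives
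\begin{equation}\label{eq:product}
\Big|U\Big(\bigotimes_e(f_e\otimes g_e)\otimes\bigotimes_j\psi_j\Big)\Big|
\le\prod_e\cN(f_e,g_e)\;\sup_{\eta_j\in[0,\infty)\times\sE}\Big|w_d\Big(\bigotimes_j(\psi_j)_{\eta_j}\Big)\Big| .
\end{equation}
Take all the test functions of the form $e_k^g$. By Lemma \ref{le:H} a) and Lemma \ref{le:state}, every factor on the right is polynomially bounded in the covectors. Hence $\mathcal U$ is bounded in $\mathcal D'$.

Let $\Gamma$ be the closed cone of nonzero covectors which vanish on the uncontracted legs and whose components $(k,k')$ on each line satisfy
\[
k\in\Gamma^-,\qquad k'\in\Gamma^+,\qquad k_0+k'_0=0 .
\]
If a covector violates one of these conditions, then for sufficiently small cutoffs one factor in \eqref{eq:product} decreases rapidly in a conic neighbourhood of it. This follows from Lemma \ref{le:state} for an uncontracted leg, and from Lemma \ref{le:H} b), c) for a line. So $\mathcal U$ is bounded in $\mathcal D'_\Gamma$.

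Given a covector in $\Gamma$, consider the leftmost vertex $i$ at which it does not vanish. A line arriving at $i$ from the left has $k=0$, hence $k_0'=0$ and $k'=0$. All components at $i$ therefore lie in $\Gamma^-$. Since $F_i$ is microcausal, the opposite covector is not in $\WF(F)$. Now \eqref{eq:pairing} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The case $N=0$ of iii) is i), and i) contains ii). Assume ii). Since $K$ has no term of order zero, only $n\le N$ contributes to the order $N$ of \eqref{eq:dyson}, through finitely many coefficients of $K$. Enlarge each simplex to $[0,\infty)^n$ and apply Proposition \ref{pr:tree} with $\sE=\{0\}$ and $t_0=t$. This proves iii).
\end{proof}

\begin{cor}\label{co:stationary}
If $\Delta$ is integrable, no stationary state has secular growths. On Minkowski spacetime the same holds for every quasifree state whose two-point function differs from that of the vacuum by a function which is bounded together with all its derivatives.
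\end{cor}

\begin{proof}
Stationary states satisfy i), and the quasifree states in question satisfy ii).
\end{proof}

This removes the decay hypothesis from \cite[Corollary 3.5]{GPS} and the integrability hypothesis from \cite[Theorem 3.6]{GPS}, as far as secular growths are concerned.

\subsubsection{Complex scalar and Dirac fields}\label{se:dirac}

On Minkowski spacetime, Theorem \ref{th:main} holds for any finite system of real scalar, complex scalar and Dirac fields, with $\cL_I$ even in the Dirac fields. Decompose the fields into hermitian components. Each component solves a Klein--Gordon equation. The graded commutators are constant coefficient derivatives of the corresponding $\Delta$, so they obey \eqref{eq:L1}. The proof of Lemma \ref{le:H} applies to each graded commutator in place of $i\Delta$, and yields a matrix $H$ with the required graded antisymmetric part. In Proposition \ref{pr:tree} one takes $A_1,\dots,A_n$ even, so that the uncontracted terms still cancel. Apart from signs, the only other change is the choice of one polynomial in the proof of Lemma \ref{le:state}, and it is indicated there.

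\subsection{Necessity of an integrable commutator function}

In this subsection we assume that a stationary state $\omega_0$ exists. For $m>0$ this is always true \cite{San13}. For compact $Q\subset\Sigma$, let $\|\cdot\|_{Q,r}$ be the $C^r$ norm on $Q$, or on $\R\times Q$ for functions on $M$. Let $\cS$ be the Fr\'echet space of complex smooth solutions for which all these seminorms are finite. For real $u\in\cS$ the coherent state $\omega_u$ is bounded.

\begin{thm}\label{th:converse}
Suppose that a stationary state exists. The following are equivalent.
\begin{itemize}
\item[i)] $\Delta$ is integrable.
\item[ii)] Every bounded state satisfies Theorem \ref{th:main} iii).
\item[iii)] For $\cL_I=\phi^4$, all $h$ and $f$, and all real $u\in\cS$, the function $\omega_u^{(1)}(\tau_t^V(\phi(f)))$ is bounded on $t\geq0$.
\end{itemize}
If $\Sigma$ is compact, all three statements are false.
\end{thm}

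The idea is to synthesise an arbitrary bounded function of time from products of free solutions. One solution carries a signal of limited bandwidth, and another shifts it to the desired frequency. Define $P_\nu$ by $P(e^{i\nu x^0}v)=e^{i\nu x^0}P_\nu v$. Since $\partial_0$ is timelike, $P_\nu$ is an elliptic operator on $\Sigma$, with real principal part independent of $\nu$. By a \emph{signal} we mean a finite sum $\beta(x^0)=\sum_\nu\beta_\nu e^{i\nu x^0}$ with real frequencies $\nu$. The next two lemmata are proved in Appendix \ref{app:converse}.

\begin{lem}\label{le:signal}
Let $\Sigma$ be non-compact, and fix $Q$, $r$ and $L>0$. There is a constant $C$ with the following property. Every signal $\beta$ with frequencies in $[-L,L]$ is a uniform limit on $\R\times Q$ of finite sums $\sum_jc_ju_j$, where $c_j\in C^\infty(\Sigma)$, $u_j\in\cS$ and
\[
\sum_j\|c_j\|_{Q,r}\|u_j\|_{Q,r}\le C\|\beta\|_\infty .
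\]
\end{lem}

\begin{lem}\label{le:tones}
There are a measure space $(Y,\mu)$, a measurable function $\nu:Y\to\R$ and a measurable family of smooth solutions of $P_{\nu(y)}v_y=0$ on $\Sigma$ with the following property. Given $Q$ and $r$, there are $L,C,q$ such that for all $n\geq0$ the set $Y_n=\{y:|\nu(y)-n|\le L\}$ satisfies
\[
\int_{Y_n}\|v_y\|_{Q,r}^2\,\di\mu\le C\jb n^q,\qquad d_n(\bx):=\int_{Y_n}|v_y(\bx)|^2\,\di\mu\geq C^{-1}\quad\text{for }\bx\in Q .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:converse}]
Theorem \ref{th:main} shows that i) implies ii), which contains iii). Assume iii), and fix $f$ and a compact set $Q_0\subset\Sigma$. Replacing $u$ by its real multiples in \eqref{eq:first} shows that $B_t(hu^3)$ is bounded in $t$. By polarisation, so is $B_t(hu_1u_2u_3)$ for all $u_j\in\cS$ and all complex $h$. The Banach--Steinhaus theorem for multilinear forms gives $C$, $r$ and a compact neighbourhood $Q$ of $Q_0$ such that
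\begin{equation}\label{eq:BS}
|B_t(hu_1u_2u_3)|\le C\|h\|_r\prod_{j=1}^3\|u_j\|_{Q,r},\qquad t\geq0,\quad\supp h\subset Q_0 .
\end{equation}

Suppose that $\Sigma$ is compact. By Lemma \ref{le:tones} there is a solution $u=e^{i\nu x^0}v\neq0$ with $\nu$ real. We may take $h=1$ and choose $f$ with $\Delta f=\bar u$. Then $B_t(u\bar uu)=e^{i\nu t}\int\chi^t|v|^4\di x$, whose modulus is a positive multiple of $t$. This contradicts \eqref{eq:BS}. So iii) fails, and with it ii) and i).

Let now $\Sigma$ be non-compact. Apply Lemma \ref{le:signal} to a signal $\beta$ and to the constant signal $1$, and absorb the coefficients $c_j$ into $h$. For fixed $t$ we can pass to uniform limits in $B_t$. Hence \eqref{eq:BS} gives, for every $L'$,
\begin{equation}\label{eq:band}
|B_t(h\beta u)|\le C_{L'}\|h\|_r\|\beta\|_\infty\|u\|_{Q,r}
\end{equation}
for all $u\in\cS$ and all signals $\beta$ with frequencies in $[-L',L']$.

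Next let $\beta$ have frequencies in $[n-1,n+1]$, with $n\geq0$. Lemma \ref{le:tones} gives the identity
\[
h\beta=\int_{Y_n}\frac{h\,\overline{v_y}}{d_n}\cdot\big(\beta e^{-i\nu(y)x^0}\big)\cdot\big(e^{i\nu(y)x^0}v_y\big)\,\di\mu(y).
\]
The middle factor has frequencies in $[-L-1,L+1]$, and $\|1/d_n\|_{Q_0,r}$ is polynomially bounded in $n$. So \eqref{eq:band} yields, for some integer $l$,
\[
|B_t(h\beta)|\le C\jb n^{l-2}\|h\|_r\|\beta\|_\infty .
\]
The same holds for $n<0$, using the complex conjugate solutions.

Choose $\zeta\in C_0^\infty((-1,1))$ with $\sum_{n\in\Z}\zeta(\cdot-n)=1$, and put $D=-i\partial_0$. A smooth periodic function $\beta$ is the sum of the signals $\zeta(D-n)\beta$. Their suprema are at most $C\jb n^{-l}\|\beta\|_l$, with $C$ independent of the period. Therefore
\begin{equation}\label{eq:allsignals}
|B_t(h\beta)|\le C\|h\|_r\|\beta\|_l .
\end{equation}
Since $\chi^t$ is supported in a bounded time interval, \eqref{eq:allsignals} extends to all $\beta\in C_0^\infty(\R)$, by periodising with a large period.

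Finally, let $g$ be a test function supported in $\R\times Q_0$. A Fourier expansion in time gives $g=\sum_j\beta_jh_j$, with the $\beta_j$ supported in a fixed interval and $\sum_j\|\beta_j\|_l\|h_j\|_r<\infty$. Let $c$ be measurable and compactly supported, with $|c|\le1$. Then $\|c*\beta_j\|_l\le C\|\beta_j\|_l$, so \eqref{eq:allsignals} bounds $B_t(\int c(s)g_s\,\di s)$ independently of $c$ and $t$. There is a constant $s_0$ such that $B_t(g_s)=\Delta(g,f_{t-s})$ for $s_0\le s\le t-s_0$. Optimising over $c$ supported in this interval, we obtain
\[
\sup_{t\geq 2s_0}\int_{s_0}^{t-s_0}|\Delta(g,f_s)|\,\di s<\infty .
\]
As $f$ and $g$ are arbitrary and $\Delta(g,f_{-s})=-\Delta(f,g_s)$, statement i) follows.
\end{proof}

\section{Applications and examples}\label{se:appl}

\subsection{States without clustering}

On Minkowski spacetime let $E_\bp=\sqrt{|\bp|^2+m^2}$, and let $\mathsf n$ be any positive measure on $\R^3$ with finite moments of all orders. Adding
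\[
\int\cos\big(E_\bp(x^0-y^0)-\bp\cdot(\bx-\mathbf y)\big)\,\di\mathsf n(\bp)
\]
to the vacuum two-point function defines a stationary quasifree state. Suppose that the distribution of $E_\bp$ under $\mathsf n$ has a singular part, as it does for a condensate or a monochromatic beam. Then the two-point function is not integrable in time, and the hypothesis of \cite{GPS} fails. By Corollary \ref{co:stationary}, there are nevertheless no secular growths.

\subsection{Other backgrounds}

Let $\Sigma=\R^k\times\mathbb T^{3-k}$ be flat, with $k\le2$ and $m>0$. Take generic real test functions which are constant along the torus. Stationary phase gives $\Delta(f,g_t)=t^{-k/2}(c\cos(mt+\theta)+o(1))$ with $c\neq0$, which is not integrable. By Theorem \ref{th:converse}, a spatially compact $\phi^4$ interaction produces a secular growth in some bounded state. Thus non-compact Cauchy surfaces are not enough.

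On the exterior Schwarzschild spacetime with $m=0$, solutions with smooth compactly supported data decay as $|t|^{-3}$ on compact subsets of $\Sigma$ \cite[Theorem 1.1]{DSS}. So $\Delta$ is integrable. No bounded state, and in particular no stationary state, has secular growths. Here the photon sphere brings singularities back to a compact region at arbitrarily late times. Our argument covers this case because it never uses smoothness of the propagators at large time separation.

\subsection{Decaying cutoffs and the adiabatic limit}\label{se:decay}

From now on $M$ is Minkowski spacetime and $\cL_I$ has constant coefficients. We replace the compact support of $h$ by the condition
\begin{equation}\label{eq:h}
|\partial^\alpha h(\bx)|\le C_\alpha\jb\bx^{-\sigma}\quad\text{for all }\alpha,
\end{equation}
with $\sigma\geq0$. The adiabatic limit $h=1$ has $\sigma=0$. Choose $\eta\in C_0^\infty(\R^3)$ with $\sum_{\ba\in\Z^3}\eta(\cdot-\ba)=1$, and insert into \eqref{eq:dyson} the sum
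\[
K=\sum_{\ba\in\Z^3}K_\ba,\qquad K_\ba=-R_V\Big(\lambda\int\dot\chi\,\eta(\cdot-\ba)\,h\,\cL_I\,\di x\Big).
\]
By causality, $K_\ba$ only involves the interaction within a fixed distance of $(0,\ba)$, and it is localised there. By locality, at a given order only points with $|\ba|\le C(1+t)$ contribute. So $\tau_t^V(A)$ is well defined, and it agrees order by order with the limit obtained from compactly supported cutoffs.

We call a state {\bf uniformly bounded} if $\omega(\tau_{t,\ba}(A))$ is bounded on $[0,\infty)\times\R^3$ for every $A\in\A$. All translation invariant states are of this kind. With $\gamma$ as in \eqref{eq:gamma}, put $\sigma_*=3-\gamma$. Thus $\sigma_*=5/2$ if $m>0$ and $\sigma_*=2$ if $m=0$.

\begin{thm}\label{th:decay}
Let $h$ satisfy \eqref{eq:h} and let $\omega$ be uniformly bounded. For all $A\in\A$, $N\geq0$ and $t\geq0$,
\[
|\omega^{(N)}(\tau_t^V(A))|\le C_N\,\kappa(t)^N,\qquad
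\kappa(t)=\begin{cases}1,&\sigma>\sigma_*,\\ \log(e+t),&\sigma=\sigma_*,\\ (1+t)^{\sigma_*-\sigma},&\sigma<\sigma_* .\end{cases}
\]
\end{thm}

\begin{proof}
By translation covariance, the coefficient of $\lambda^j$ in $K_\ba$ is $\tau_{0,\ba}(\mathcal R_j(g_1,\dots,g_j))$. Here the retarded product $\mathcal R_j$ is a fixed $\A$-valued distribution, and each $g_i$ is a fixed test function multiplied by $h(\cdot+\ba)$. So the functions $\jb\ba^\sigma g_i$ stay in a bounded set of test functions.

Apply Proposition \ref{pr:tree} with $\sE=\R^3$, $A_0=A$, $\ba_0=0$, and with retarded products as $A_1,\dots,A_n$. The best constant in \eqref{eq:tree} is a finite seminorm in each of the test functions. By Fatou's lemma it is lower semicontinuous. By the Banach--Steinhaus theorem it is therefore bounded on bounded sets. Hence $|\omega^{(N)}(\tau_t^V(A))|$ is at most a finite sum of expressions
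\[
C\sum_{|\ba_1|,\dots,|\ba_n|\le C(1+t)}\ \prod_{i=1}^n\jb{\ba_i}^{-\sigma}\prod_{\{i,j\}\in\mathfrak t}\jb{\ba_i-\ba_j}^{-\gamma},\qquad n\le N .
\]
We have $\jb\ba^{-\sigma}\jb{\ba-\mathbf b}^{-\gamma}\le\jb\ba^{-\sigma-\gamma}+\jb{\ba-\mathbf b}^{-\sigma-\gamma}$. So the sum over a leaf of $\mathfrak t$ other than $0$ is at most $C\kappa(t)$, uniformly in the position $\mathbf b$ of its neighbour. Removing the leaves one at a time proves the claim.
\end{proof}

The same proof applies to the fields of Section \ref{se:dirac}, with $\sigma_*=5/2$ as soon as one of them is massive.

\subsubsection{Optimality of the exponents}

\begin{thm}\label{th:sharp}
Let $h=\jb\bx^{-\sigma}$ with $0\le\sigma<\sigma_*$, and let $0\le\delta<\sigma_*-\sigma$. There is an even $p$ such that, for $\cL_I=\phi^p$ and every $N\geq1$, some uniformly bounded state $\omega$ and some $A\in\A$ satisfy
\[
\limsup_{t\to\infty}t^{-N\delta}\,|\omega^{(N)}(\tau_t^V(A))|=\infty .
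\]
\end{thm}

Let $\cS_+$ be the Fr\'echet space of smooth solutions which are bounded, with all derivatives, on every half-space $x^0\geq-T$. For real $u\in\cS_+$, the coherent state $\omega_u$ over the vacuum is uniformly bounded.

For $m>0$ the difficulty is that $\Delta f_t$ oscillates like a wave converging to the observation point. A free wave of unit amplitude with this phase would become large at its focus. However, a product of many \emph{expanding} waves and their conjugates can imitate the converging phase to high order. This gives the following lemma, proved in Appendix \ref{app:focus}.

\begin{lem}\label{le:focus}
Let $m>0$, $h=\jb\bx^{-\sigma}$ with $\sigma\geq0$, and $n\geq1$. There is a test function $f$ with the following property. For all large $t$ there are $u_1,\dots,u_{2n+5}\in\cS_+$, each seminorm of which stays bounded as $t\to\infty$, such that
\[
|B_t(hu_1\cdots u_{2n+5})|\geq c\,t^{(4-\sigma)\frac n{n+2}-\frac32},\qquad c>0 .
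\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
We first find $p$, $f$ and a real $u\in\cS_+$ such that
\begin{equation}\label{eq:notO}
B_t(hu^{p-1})\neq O(t^\delta).
\end{equation}
If $m>0$, choose $n$ so large that the exponent in Lemma \ref{le:focus} exceeds $\delta$, and let $p=2n+6$. Suppose that \eqref{eq:notO} failed for all real $u$. Polarisation and the Banach--Steinhaus theorem would give $|B_t(hu_1\cdots u_{p-1})|\le Ct^\delta\prod_j\|u_j\|$ for $t\geq1$, with one fixed seminorm of $\cS_+$. This contradicts the lemma.

If $m=0$, take $p=4$, $u=1$ and $\int f=1$. By Kirchhoff's formula, $\Delta f$ is supported within a bounded distance of the light cone and is $O(\jb\bx^{-1})$. Its integral over $x^0<0$ is $\pm(4\pi|\bx|)^{-1}+O(|\bx|^{-2})$ for large $|\bx|$. Hence $|B_t(h)|$ is asymptotic to $\int_{|\bx|<t}h(\bx)(4\pi|\bx|)^{-1}\di\bx$, which is comparable to $\kappa(t)$. This proves \eqref{eq:notO}. It also shows that a logarithm does occur for $m=0$ and $\sigma=2$.

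Now write $\tau_t^V(\phi(f))=\sum_j\lambda^jX_j$. Only connected graphs contribute to retarded products \cite{DF}, so the coefficient of $\lambda^j$ in $K$ has degree at most $2+j(p-2)$ in the field. By \eqref{eq:dyson}, $X_j$ has degree at most $1+j(p-2)$. Let $z_j(t)$ be the coefficient of $s^{1+j(p-2)}$ in the polynomial $s\mapsto\omega_{su}(X_j)$, and put $z=\sum_j\lambda^jz_j$. Then $z_0=\int uf_t\,\di x$ is bounded, and $z_1=pB_t(hu^{p-1})$.

Contractions lower the degree. Hence the coefficient of $s^{k+N(p-2)}$ in $\omega^{(N)}_{su}(\tau^V_t(\phi(f)^k))$ is $[\lambda^N]z^k$, the coefficient of $\lambda^N$ in $z^k$. Suppose that these expectation values were $O(t^{N\delta})$ for all real $s$ and $1\le k\le N$. Then the same would hold for
\[
z_1^N=[\lambda^N](z-z_0)^N=\sum_{k=1}^N\binom Nk(-z_0)^{N-k}\,[\lambda^N]z^k ,
\]
contradicting \eqref{eq:notO}.
\end{proof}

\appendix
\section{Proofs of the technical lemmata}

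\subsection{The reference function and the state}\label{app:main}

\begin{proof}[Proof of Lemma \ref{le:H}]
Choose a real $\vartheta\in C^\infty(\R)$ which vanishes on $(-\infty,-1]$ and satisfies $\vartheta(\nu)+\vartheta(-\nu)=1$. Let $D=-i\,\di/\di t$. A multiplier in the Sobolev space $H^1(\R)$ acts by convolution with an integrable kernel. This applies to $\vartheta(\nu)/(1+\nu^2)$, so $\vartheta(D)$ is $1+D^2$ followed by such a convolution. Define
\[
c_{f,g}(t)=i\Delta(f,g_t),\qquad H(f,g)=\big(\vartheta(D)c_{f,g}\big)(0).
\]
Then $H$ is a translation invariant bisolution, and $H(f,g_t)=(\vartheta(D)c_{f,g})(t)$. From $c_{g,f}(t)=-c_{f,g}(-t)$ we get $H(g,f)=-(\vartheta(-D)c_{f,g})(0)$. This gives the commutation relation. It also gives hermiticity, because $c_{f,g}$ is imaginary for real $f$ and $g$. The condition on $\WF(H)$ will follow from b).

The norm $\sup_s\sum_j|c(s+j)|$ is at most $\|c\|_{L^1}+\|\dot c\|_{L^1}$. It is translation invariant, so convolution with an integrable kernel is bounded for it. Derivatives in $t$ can be moved onto $g$. Thus a) follows from \eqref{eq:L1}.

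Translation invariance gives
\[
i(k_0+k_0')H\big(e_k^g,(e_{k'}^{g'})_\xi\big)=H\big(e_k^{\partial_0g},(e^{g'}_{k'})_\xi\big)+H\big(e_k^g,(e_{k'}^{\partial_0g'})_\xi\big).
\]
Iterating this identity and using a) proves c).

By hermiticity, $\cN(f,g)=\cN(\bar g,\bar f)$. So for b) it is enough to bound $\cN(f,e_k^g)$. Choose $\varepsilon>0$ such that every nonzero $k\in\Gamma_x^-$ with $x\in\supp g$ has $k_0<-\varepsilon|k|$. Split the given cone into two parts.

Where $k_0\geq-\varepsilon|k|$, the principal symbol of $P$ does not vanish over $\supp g$. The usual finite parametrix construction gives $e_k^g=Pg_k+g_k'$, with $g_k,g_k'$ supported in $\supp g$ and $\|g'_k\|_r\le C_l\jb k^{-l}$. Since $H$ is a bisolution, a) gives the claim.

Where $k_0\le-\varepsilon|k|$, we may assume $k_0\le-2$. The function $\varphi(t)=H(f,(e_k^g)_{t,\ba})$ contains only frequencies $\nu\geq-1$. Let $\zeta_l\in H^1(\R)$ be smooth and equal to $(1+\nu)^{-l}$ for $\nu\geq-1/2$. Then
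\[
\varphi=|k_0|^{-l}\,\zeta_l(D/|k_0|)\,(D-k_0)^l\varphi .
\]
The kernel of $\zeta_l(D/|k_0|)$ has $L^1$ norm independent of $k_0$. The function $(D-k_0)^l\varphi$ is obtained from $\varphi$ by replacing $g$ with $(i\partial_0)^lg$. By a), $\cN(f,e_k^g)\le C_l\|f\|_r\jb k^{r-l}$ for every $l\geq1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:state}]
All bounds in this proof are uniform in translations belonging to $[0,\infty)\times\sE$.

\emph{Step 1: polynomial bounds.} Fix real $f_1,\dots,f_n$ and put $X_j=\phi((f_j)_{\xi_j})$. By Lemma \ref{le:H} a), the commutators of the $X_j$ are bounded scalars. We claim that every word in the $X_j$ has bounded expectation value. We use induction on $n$ and, for fixed $n$, on the length of the word. Up to shorter words with bounded coefficients, a word equals $X_1^kW$, where $W$ is a word in $X_2,\dots,X_n$. The inequality $|\omega(X_1^kW)|^2\le\omega(X_1^{2k})\,\omega(W^*W)$ then proves the claim. The Banach--Steinhaus theorem gives
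\begin{equation}\label{eq:poly}
\big|\omega\big(\phi((f_1)_{\xi_1})\cdots\phi((f_n)_{\xi_n})\big)\big|\le C\prod_j\|f_j\|_{r_n},
\end{equation}
and this extends to complex $f_j$ by linearity.

\emph{Step 2: rapid decay in a half-space.} Let $g$ be real and supported in a coordinate cube of side less than $2\pi$. Write $e_k=e_k^g$, let $\tilde g$ be $g$ times the volume density, and put $\Lambda=(\Z+\frac12)\times\Z^3$ and $\omega_\xi=\omega\circ\tau_\xi$. For a polynomial $q$, Parseval's identity applied to the smooth function $w_2$ gives
\[
\sum_{k\in\Lambda}q(k)\,\omega_\xi\big(\no{\phi(e_{-k})\phi(e_k)}\big)=\omega_\xi(A_q),\qquad
A_q=(2\pi)^4\int\no{\tilde g\phi\;q(-i\partial)(\tilde g\phi)}\,\di^4x .
\]
Here $A_q$ is a quadratic local field. Take $q=\jb k^{2l}$, so that the summand is even in $k$. For a hermitian Fermi field $w_2$ is antisymmetric, and $q=-k_0\jb k^{2l}$ has the same effect. In both cases $q\geq\frac12\jb k^{2l}$ on $\Lambda^-=\Lambda\cap\{k_0<0\}$, and
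\[
\sum_{k\in\Lambda^-}q(k)\,\omega_\xi\big(\phi(e_k)^*\phi(e_k)\big)=\tfrac12\,\omega_\xi(A_q)+\sum_{k\in\Lambda^-}q(k)H(e_{-k},e_k).
\]
The last sum converges by Lemma \ref{le:H} b), applied to the cone $k_0\le0$. So the right-hand side is bounded. Every term on the left is nonnegative, whence
\begin{equation}\label{eq:annih}
\omega_\xi\big(\phi(e_k)^*\phi(e_k)\big)\le C_l\jb k^{-2l},\qquad k\in\Lambda^- .
\end{equation}

\emph{Step 3.} Take cutoffs $g_1,\dots,g_n$ as in Step 2 and $k^1,\dots,k^n\in\Lambda$. Put $f_j=(e_{k^j}^{g_j})_{\xi_j}$. The numbers $w_n(f_1,\dots,f_n)$ are the localised Fourier coefficients of the functions in the statement. It suffices to show that they decrease rapidly in $\max_j|k^j|$. Permutations and complex conjugation preserve their moduli. So we may assume that the maximum is $|k^n|$ and that $k^n\in\Lambda^-$. With $W=\no{\phi(f_1)\cdots\phi(f_{n-1})}$, Wick's theorem gives
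\[
w_n(f_1,\dots,f_n)=\omega\big(W\phi(f_n)\big)-\sum_{j<n}H(f_j,f_n)\,w_{n-2}\big((f_i)_{i\neq j,n}\big).
\]
By \eqref{eq:poly} and Lemma \ref{le:H} a), the values of $w_{n-2}$ and $\omega(WW^*)$ are bounded by a fixed power of $\jb{k^n}$. The first term then decreases rapidly by \eqref{eq:annih} and the Cauchy--Schwarz inequality. The others do so by Lemma \ref{le:H} b).
\end{proof}

\subsection{Synthesis of signals}\label{app:converse}

\begin{proof}[Proof of Lemma \ref{le:signal}]
Choose a relatively compact open set $\Omega\supset Q$ with smooth boundary, such that $\Sigma\setminus\Omega$ has no compact component. The transpose of $P_\nu$ has the unique continuation property \cite{Aro}, and $\Sigma$ is connected and non-compact. The Lax--Malgrange theorem \cite{Lax}, \cite[Chapter III]{Mal} then gives two facts.
\begin{itemize}
\item $P_\nu$ maps $C^\infty(\Sigma)$ onto itself. Using a parametrix, it follows that it maps $H^2(\Omega)$ onto $L^2(\Omega)$.
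\item Every solution of $P_\nu v=0$ in $\Omega$ is a limit in $C^\infty(\Omega)$ of solutions on $\Sigma$.
\end{itemize}

Fix $\nu_0\in\R$ and $\bx_0\in Q$. Some solution of $P_{\nu_0}v=0$ on $\Sigma$ has $v(\bx_0)\neq0$. Otherwise the closed range theorem would give $\delta_{\bx_0}=P_{\nu_0}^{\mathrm t}w$ with $w\in\mathcal E'(\Sigma)$. Unique continuation would force $\supp w=\{\bx_0\}$, and then $P_{\nu_0}^{\mathrm t}w$ would have order at least two.

Let $G:L^2(\Omega)\to H^2(\Omega)$ be a bounded right inverse of $P_{\nu_0}$. For $\nu$ near $\nu_0$ put
\[
v_\nu=\big(1+G(P_\nu-P_{\nu_0})\big)^{-1}v .
\]
Then $P_\nu v_\nu=P_{\nu_0}v=0$ in $\Omega$. By elliptic regularity, $v_\nu(\bx)$ is jointly smooth. Multiplying by cutoffs in $\nu$ and using compactness, we obtain finitely many smooth families $v_\nu^i$ of solutions in $\Omega$, compactly supported in $\nu$, with no common zero on $[-L,L]\times Q$.

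Choose $b^i\in C_0^\infty(\R\times\Omega)$ with $\sum_ib^i(\nu,\bx)v_\nu^i(\bx)=1$ on that set. Expand $b^i(\nu,\bx)=\sum_jc_{ij}(\bx)e^{i\nu s_j}$ in a Fourier series on a long interval. Then $\sum_{i,j}\|c_{ij}\|_{Q,r}<\infty$. Given the signal $\beta$, put
\[
u^i(x)=\sum_\nu\beta_\nu e^{i\nu x^0}v_\nu^i(\bx).
\]
This is the convolution in time of $\beta$ with a fixed smooth kernel, all of whose derivatives decrease rapidly in time. Hence $\|u^i\|_{Q,r}\le C\|\beta\|_\infty$. Moreover
\[
\beta(x^0)=\sum_{i,j}c_{ij}(\bx)\,u^i(x^0+s_j,\bx)\qquad\text{on }\R\times Q .
\]
Truncate the sum over $j$, and replace each of the finitely many $v_\nu^i$ which occur by a global solution close to it in $C^r(Q)$. This turns the $u^i$ into elements of $\cS$, with an arbitrarily small error.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:tones}]
Let $\Phi(f)$ be $\phi(f)$ applied to the GNS vector of $\omega_0$. These vectors span a separable Hilbert space, on which time translations act as a strongly continuous unitary group. By the spectral theorem we may identify this space with $L^2(Y,\mu)$, in such a way that $\Phi(f_t)=e^{it\nu}\Phi(f)$.

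Put $\check\beta(\nu)=\int\beta(t)e^{i\nu t}\di t$. The expression $\check\beta_1(\nu)\Phi(\beta_2\otimes h)=\Phi((\beta_1*\beta_2)\otimes h)$ is symmetric in $\beta_1,\beta_2$. Hence $\Phi(\beta\otimes h)=\check\beta(\nu)v(h)$, with $v(h)$ independent of $\beta$. Take $\beta=\beta_0e^{-int}$, where $\check\beta_0$ has no zero on $[-1,1]$. For $h$ supported in a relatively compact open set $\Omega$ we get
\[
\|v(h)\|_{L^2(\{|\nu-n|\le1\})}\le C\jb n^{r_0}\|h\|_{r_0},\qquad n\in\R .
\]
For large $s$ this map is Hilbert--Schmidt on $H_0^s(\Omega)$. So it is given by distributions $v_y$ with
\[
\int_{|\nu-n|\le1}\|v_y\|^2_{H^{-s}(\Omega)}\,\di\mu\le C\jb n^{2r_0}.
\]
An exhaustion defines $v_y$ on all of $\Sigma$. The field equation gives $P_{\nu(y)}v_y=0$ outside a null set, which we discard. The operator $P_\nu-P_0$ has order at most one and coefficients $O(\jb\nu^2)$. So the interior elliptic estimates for $P_\nu$ have constants polynomial in $\nu$. This proves the upper bound for every fixed $L$.

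For the lower bound, let $\mu_\bx$ be the image of $|v_y(\bx)|^2\di\mu$ under $\nu$. Then $\int e^{i\nu t}\di\mu_\bx(\nu)$ is the two-point function of $\omega_0$ restricted to the points $(0,\bx)$ and $(t,\bx)$ of a timelike curve. By the Hadamard form \cite{Rad}, for small $|t|$ it equals
\[
-\frac{a(\bx)}{(t+i0)^2}+\frac{a_1(\bx)}{t+i0}+O\big(1+\big|\log|t|\big|\big),
\]
uniformly in $\bx\in Q$, where $a>0$ and $a_1$ are continuous. Choose a Schwartz function $\zeta\geq0$ of integral one, positive on $[-1,1]$, whose Fourier transform is supported in this range of $t$. Since $-(t+i0)^{-2}=\int_0^\infty\nu e^{i\nu t}\di\nu$, we obtain
\[
\int\zeta(\nu-n)\,\di\mu_\bx(\nu)=a(\bx)\max(n,0)+O(1),
\]
uniformly in $n\in\R$ and $\bx\in Q$. In particular $\mu_\bx([n-1,n+1])\le C\jb n$. The region $|\nu-n|>L$ therefore contributes at most $C\jb n/L$ to the integral. For large $L$ and $n_0$, it follows that $\mu_\bx([n-L,n+L])$ has a positive lower bound for $n\geq n_0$ and $\bx\in Q$. Replacing $L$ by $L+n_0$ covers all $n\geq0$.
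\end{proof}

\subsection{Refocusing of expanding waves}\label{app:focus}

\begin{proof}[Proof of Lemma \ref{le:focus}]
\emph{The basic wave.} The solution $U=\Delta f$ is a superposition of the modes $e^{\pm i(E_\bp s-\bp\cdot\bx)}$ with Schwartz amplitudes. Choose a complex $f$ such that, at $\bp=0$, the amplitude with the upper sign is nonzero and the other one vanishes. Stationary phase \cite[Section 7.2]{Hor97} gives $|\partial^\alpha U(s,\bx)|\le C_\alpha\jb s^{-3/2}$ and
\begin{equation}\label{eq:statphase}
U(s,\bx)=|s|^{-3/2}\,e^{ims\sqrt{1-|\bx|^2/s^2}}\,\big(c_\pm+o(1)\big)\qquad\text{as }s\to\pm\infty,\ \ \bx/s\to0,
\end{equation}
with $c_\pm\neq0$.

\emph{The foci.} There are real numbers $b_0<0<b_1,\dots,b_{2n+1}$ and signs $\epsilon_j$, with $\epsilon_0=1$, such that
\begin{equation}\label{eq:PTE}
\sum_{j=0}^{2n+1}\epsilon_jb_j^k=0,\qquad k=0,\dots,n .
\end{equation}
This is the Prouhet--Tarry--Escott system, which is easily solved over the reals. Take a polynomial of degree $n+1$ with simple real roots, and a second one differing from it by a small nonzero constant. The two sets of roots are real and disjoint. By Newton's identities they have equal power sums up to degree $n$. Give them opposite signs, and translate both so that exactly one root is negative and none is zero.

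\emph{The waves.} Let $R$ be large, and put
\[
T=\tfrac12R\min_{j\geq1}b_j^{-1},\qquad t=T+R/|b_0|,\qquad\rho=R^{\frac n{n+2}},\qquad\rho'=R^{\frac{n+1/2}{n+2}} .
\]
Thus $t$ is a fixed multiple of $R$. From now on $x$ denotes the position relative to the point $(T,\mathbf 0)$, and $|x|$ is its Euclidean norm. Define $U_j(x)=U(x^0+R/b_j,\bx)$. Then $U_0=\Delta f_t$. For $1\le j\le 2n+1$ let $u_j=R^{3/2}U_j$ if $\epsilon_j=1$, and $u_j=R^{3/2}\overline{U_j}$ otherwise. In the original coordinates these waves have their foci at times $T-R/b_j\le-T$. Hence each of their seminorms in $\cS_+$ stays bounded as $R\to\infty$.

Let $\Psi(x)=\sqrt{(1+x^0)^2-|\bx|^2}$, which is analytic near $0$. For $|x|\le\rho'$, the phase of $U_j$ in \eqref{eq:statphase} is $m(R/b_j)\Psi(b_jx/R)$. Its Taylor term of degree $k$ is proportional to $b_j^{k-1}$. By \eqref{eq:PTE}, the terms of degrees $1,\dots,n+1$ cancel in the sum with signs $\epsilon_j$. The remainder is $O((\rho')^{n+2}R^{-n-1})=O(R^{-1/2})$. Therefore
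\begin{equation}\label{eq:flat}
\Delta f_t\cdot u_1\cdots u_{2n+1}=R^{-3/2}e^{i\theta_R}\big(c+o(1)\big)\qquad\text{uniformly for }|x|\le\rho',
\end{equation}
where $c>0$ and the real number $\theta_R$ do not depend on $x$.

\emph{Localisation.} We confine the integral to this ball by means of two crossing wave packets. Fix $\bp_0\neq0$ and a test function $\eta\geq0$ of integral one, supported in the unit ball of $\R^3$. Put
\[
\psi_\pm(x)=\int\eta(\mathbf q)\,e^{i(E_\bp x^0-\bp\cdot\bx)}\Big|_{\bp=\pm\bp_0+\mathbf q/\rho}\,\di\mathbf q .
\]
These solutions are bounded with all derivatives, uniformly in $R$. For $|x|\le\rho/4$ the phase differs from its value at $\mathbf q=0$ by less than $1/2$, so $|\psi_\pm|\geq1/2$ there. The gradient of the phase in $\mathbf q$ is $(x^0\bp/E_\bp-\bx)/\rho$, and its higher derivatives are $O(|x|/\rho)$. The two central velocities are distinct. So for large $R$ and every $x$, one of the two gradients has modulus at least $c|x|/\rho$ on all of $\supp\eta$. Integration by parts gives $|\psi_+\psi_-|\le C_l(1+|x|/\rho)^{-l}$ for all $l$.

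Take $\psi_+,\overline{\psi_+},\psi_-,\overline{\psi_-}$ as the last four solutions. Their product is nonnegative. Since $\rho'/\rho$ is a positive power of $R$, the region $|x|>\rho'$ contributes $O(R^{-l})$ to $B_t$, for every $l$. On $|x|\le\rho'$ we have $\chi^t=1$ and \eqref{eq:flat} holds. Hence, for large $R$,
\[
|B_t(hu_1\cdots u_{2n+5})|\geq c\,R^{-3/2}\int_{|x|\le\rho/4}\jb\bx^{-\sigma}\,\di x\geq c'R^{-3/2}\rho^{4-\sigma},
\]
which is the claim.
\end{proof}

\end{document}
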